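# Optimal completeness conditions for linearisation by the ε-product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen Kruse's theorem on the linearisation of weighted spaces of vector-valued functions and give necessary and sufficient conditions for its conclusion. For semi-Montel spaces of scalar-valued functions the codomain only needs to be quasi-complete, for Fréchet–Montel spaces sequentially complete, and for arbitrary Schwartz spaces locally complete. Examples show that these conditions are sharp. We also prove that a Fréchet space is totally reflexive if and only if every weak*-dense subspace of its dual is locally dense. Consequently, the extension theorem of Bonet, Frerick and Jordá holds for a Fréchet space exactly when it is a totally reflexive Montel space. Among Fréchet spaces with an unconditional basis, the same class is the exact range of Kruse's theorem for locally complete codomains.

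## 1. Introduction

The topic of this paper is the amount of completeness needed to represent vector-valued functions by continuous linear operators. Let $\mathcal F(\Omega)$ be a locally convex space of scalar-valued functions with continuous point evaluations $\delta_x$, and let $\mathcal F(\Omega,E)$ be a counterpart with values in a locally convex Hausdorff space $E$. One asks whether
$$S\colon \mathcal F(\Omega)\varepsilon E\to\mathcal F(\Omega,E),\qquad u\longmapsto[x\mapsto u(\delta_x)],$$
is an isomorphism, where $\mathcal F(\Omega)\varepsilon E$ is Schwartz' $\varepsilon$-product.

Schwartz [16] proves this for spaces of differentiable functions and quasi-complete $E$, and Bierstedt [1] for weighted continuous functions vanishing at infinity. Komatsu [11] treats ultradifferentiable functions and sequentially complete $E$. Gramsch [5] obtains extension theorems for semi-Montel spaces and complete $E$. Bonet, Frerick and Jordá [2, Proposition 7] reach locally complete $E$ for Fréchet–Schwartz spaces.

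Kruse [13] gives a common framework, the weighted spaces $\mathcal{FV}(\Omega,E)$. His main Theorem 3.2.4 requires a compactness condition and, in addition, completeness of $E$, weak compactness of certain ranges, or a weaker kind of completeness together with an approximation hypothesis on each function. By his Corollary 3.2.5, $S$ is an isomorphism if $\mathcal{FV}(\Omega)$ is semi-Montel and $E$ complete, or if $\mathcal{FV}(\Omega)$ is Fréchet–Schwartz and $E$ locally complete. The later result [14, Theorem 3.3] on semi-Montel Saks spaces also assumes that $E$ is complete.

**1.1. Question.** Which completeness of $E$ is really needed? For which spaces of scalar-valued functions is local completeness enough?

The first part is answered by the following table. Here ccp means that closed absolutely convex hulls of compact sets are compact. It implies local completeness.

| $\mathcal{FV}(\Omega)$ | $E$ in [13, Corollary 3.2.5] | $E$ in Theorem 3.4 | not sufficient |
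|---|---|---|---|
| semi-Montel | complete | quasi-complete | sequentially complete |
| Fréchet–Montel | complete | sequentially complete | ccp |
| Schwartz, or semi-Montel and infra-Schwartz | locally complete in the Fréchet–Schwartz case | locally complete | anything weaker |

In **Section 3** we prove the third column and give necessary and sufficient conditions for each individual space $\mathcal{FV}(\Omega)$ (Theorem 3.5).

In **Section 4** we answer the second part of the question for Fréchet spaces and arbitrary sets of uniqueness. Local completeness is enough exactly for the totally reflexive Montel spaces (Theorem 4.3). This class is strictly larger than that of the Fréchet–Schwartz spaces. The proof rests on a characterisation of total reflexivity by subspaces of the dual (Theorem 4.2).

In **Section 5** we return to Kruse's setting, where the functionals involved generate the topology and counterexamples are harder to build. We obtain the same classification for spaces with an unconditional basis (Theorem 5.1). For general Fréchet spaces it is false in this setting, and we do not know an intrinsic description of the correct class. **Section 6** contains the examples.

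**Concerning originality.** Parts (i) and (ii) of Theorem 3.4 use the classical density argument of the works above, and Lemma 3.3 a) is the mechanism of [2]. The main new points are the converse statements in Sections 4 and 5. Their proofs borrow weak*-basic sequences from Johnson and Rosenthal [9], in the spirit of Valdivia's work on total reflexivity [17] and of the total subspaces of Davis and Lindenstrauss [4]. They also use James' results on unconditional bases [6] and on distortion [7].

## 2. Notation and preliminaries

The letters $E$ and $F$ denote non-trivial locally convex Hausdorff spaces (lcHs) over $\mathbb K=\mathbb R$ or $\mathbb C$. Standard facts can be found in [8, 15]. The dual $F'$ with the topology of uniform convergence on the absolutely convex compact sets, the absolutely convex weakly compact sets or the bounded sets is written $F'_\kappa$, $F'_\tau$ or $F'_b$. We set $F\varepsilon E:=L_e(F'_\kappa,E)$. Note that $(F'_\kappa)'=F$, and that $F'_\kappa=F'_\tau$ means that absolutely convex weakly compact subsets of $F$ are compact.

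**Subspaces of the dual.** The algebraic dual $F^\star$ carries the weak* topology $\sigma(F^\star,F)$. A sequence $(y_k)$ converges *locally* to $y$ if $(\lambda_k(y_k-y))$ is bounded for some $0<\lambda_k\to\infty$. For a subspace $X\subset F'$ let $X^{\rm lc}$ be the smallest subspace of $F^\star$ that contains $X$ and is closed under local limits. It is locally complete. We call $X$

- *separating* if it is weak*-dense;
- *locally dense* if $F'\subset X^{\rm lc}$;
- *large* if the seminorms $\sup_{y\in B}|y(\cdot)|$, with $B\subset X$ equicontinuous, generate the topology of $F$.

By the bipolar theorem, $X$ is large if and only if every equicontinuous set lies in the weak* closure of an absolutely convex equicontinuous subset of $X$.

A linear map $A\colon X\to E$ on a separating subspace is *weakly continuous* if it is $\sigma(X,F)$-$\sigma(E,E')$-continuous. It then has a dual map $A^t\colon E'\to F$. A subspace $G\subset E'$ *determines boundedness* if $\sigma(E,G)$-bounded sets are bounded. This holds for $G=E'$.

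The space $F$ is *infra-Schwartz* if for each zero neighbourhood $U$ there is a smaller one $V$ such that $U^\circ$ is weakly compact in the Banach space $F'_{V^\circ}$. Schwartz spaces are infra-Schwartz, and their bounded sets are precompact.

**Fréchet spaces.** For a Fréchet space $F$ we fix an increasing fundamental sequence of seminorms $(p_n)$ with local Banach spaces $F_n$. Then $F'=\bigcup_nF_n'$, and we write $\|\cdot\|_n$ and $B_n$ for the norm and the closed unit ball of $F_n'$. We have $X^{\rm lc}\subset F'$ for every $X\subset F'$. Further, $X$ is locally closed if and only if $X\cap F_n'$ is closed in $F_n'$ for every $n$.

The space $F$ is infra-Schwartz if and only if for each $l$ some linking map $F_n\to F_l$ is weakly compact. By Valdivia's theorem [17] and the factorisation theorem of [3], this is equivalent to $F$ being *totally reflexive*, i.e. all its Hausdorff quotients are reflexive. If $F$ is reflexive, then $F_b'$ is bornological.

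**Weighted spaces.** We recall the setting of [13, Section 3.1]. Let $\nu_{j,m}\colon\omega_m\to[0,\infty)$ be weights such that at each point of $\omega_m$ some $\nu_{j,m}$ is positive. Let $T^E_m$ be linear maps from subspaces of $E^\Omega$ to $E^{\omega_m}$. The space $\mathcal{FV}(\Omega,E)$ consists of those $f$ in a prescribed subspace of their common domain for which
$$|f|_{j,m,q}:=\sup_{x\in\omega_m}q\bigl(T^E_mf(x)\bigr)\nu_{j,m}(x)<\infty$$
for all $j,m$ and all continuous seminorms $q$ on $E$. It is a *dom-space* if it is Hausdorff, these seminorms are directed and, for $E=\mathbb K$, all $\delta_x$ are continuous.

For a dom-space $\mathcal{FV}(\Omega):=\mathcal{FV}(\Omega,\mathbb K)$ the functionals $T_{m,x}:=\delta_x\circ T^{\mathbb K}_m$ are continuous, and
$$X_{\mathcal V}:=\operatorname{span}\bigl(\{\delta_x\mid x\in\Omega\}\cup\{T_{m,x}\mid m,\ x\in\omega_m\}\bigr)$$
is large. For a pair of dom-spaces the *generator* $(T^E_m,T^{\mathbb K}_m)_m$ is called

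- *consistent* if $S(u)\in\mathcal{FV}(\Omega,E)$ and $T^E_mS(u)(x)=u(T_{m,x})$ for all $u\in\mathcal{FV}(\Omega)\varepsilon E$;
- *strong* if $R_f(e'):=e'\circ f\in\mathcal{FV}(\Omega)$ and $T_{m,x}(e'\circ f)=e'(T^E_mf(x))$ for all $f\in\mathcal{FV}(\Omega,E)$ and $e'\in E'$.

Consistency makes $S$ an isomorphism onto its range [13, Theorem 3.1.12]. Strength gives $|f|_{j,m,q}=\sup_{|e'|\le q}|R_f(e')|_{j,m}$ [13, Lemma 3.2.1].

For any function space $\mathcal F(\Omega)$ we write $\mathcal F(\Omega,E)_\sigma$ for the space of all $f\colon\Omega\to E$ with $R_f(E')\subset\mathcal F(\Omega)$. Its subspace $\mathcal F(\Omega,E)_\kappa$ consists of those $f$ for which $R_f(U^\circ)$ is relatively compact for every zero neighbourhood $U\subset E$.

## 3. ε-compatibility

Let $G\subset E'$ be separating and $R\colon G\to F$ linear. We denote by $\mathcal D(R)$ the space of all $y\in F^\star$ for which there is a (unique) $R^ty\in E$ with
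$$e'(R^ty)=y(Re'),\qquad e'\in G.$$
If $G=E'$, then for every zero neighbourhood $U\subset E$
$$\sup_{e'\in U^\circ}|e'(R^ty)|=\sup_{g\in R(U^\circ)}|y(g)|,\qquad y\in\mathcal D(R).\tag{1}$$

**3.1. Definition.** We call $E$ *admissible for a dom-space* $\mathcal{FV}(\Omega)$ if $S$ is an isomorphism for every strong, consistent generator with the given scalar-valued part. For a separating $X\subset F'$ we call $E$ *admissible for* $(F,X)$ if every weakly continuous linear map $A\colon X\to E$ has an extension $u\in F\varepsilon E$.

Such an extension satisfies $e'\circ u=A^te'$, because both sides belong to $F$ and agree on $X$.

**3.2. Proposition.**

a) *$E$ is admissible for $\mathcal{FV}(\Omega)$ if and only if it is admissible for $(\mathcal{FV}(\Omega),X_{\mathcal V})$.*

b) *$S(\mathcal F(\Omega)\varepsilon E)=\mathcal F(\Omega,E)_\sigma$ if and only if $E$ is admissible for $(\mathcal F(\Omega),\operatorname{span}\{\delta_x\mid x\in\Omega\})$.*

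c) *Up to isomorphism, every pair $(F,X)$ with $X$ separating occurs in b), and every pair with $X$ large occurs in a).*

*Proof.* a) For a strong generator and $f\in\mathcal{FV}(\Omega,E)$ we have $X_{\mathcal V}\subset\mathcal D(R_f)$. Any extension $u$ of the weakly continuous map $R_f^t|_{X_{\mathcal V}}$ satisfies $S(u)=f$. This proves sufficiency.

For necessity, consider all $f\in\mathcal{FV}(\Omega,E)_\sigma$ with $X_{\mathcal V}\subset\mathcal D(R_f)$ and set $T^E_mf(x):=R_f^t(T_{m,x})$. The seminorms $|f|_{j,m,q}=\sup_{|e'|\le q}|R_f(e')|_{j,m}$ are finite because weakly bounded sets are bounded. We thus get a dom-space with a strong generator. It is consistent since $e'\circ S(u)=e'\circ u$ in $\mathcal{FV}(\Omega)$. If $A$ is weakly continuous on $X_{\mathcal V}$, then $f(x):=A\delta_x$ belongs to this space and $R_f=A^t$. So $f=S(u)$ implies that $u$ extends $A$.

b) The formula $f(x)=A\delta_x$ identifies the elements of $\mathcal F(\Omega,E)_\sigma$ with the weakly continuous maps on the span of the $\delta_x$.

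c) Regard $F$ as a space of functions on $\Omega:=X$. If $X$ is large, take $T^{\mathbb K}:=\operatorname{id}$ and use the characteristic functions of the equicontinuous subsets of $X$ as weights. ∎

**3.3. Lemma.**

a) *If $E$ is locally complete and $G$ determines boundedness, then $R^t$ maps bounded sets to bounded sets and $\mathcal D(R)$ is locally closed in $F^\star$.*

b) *If $G=E'$, $F'\subset\mathcal D(R)$ and all $R(U^\circ)$ are relatively compact, then $R^t|_{F'}\in F\varepsilon E$.*

*Proof.* a) Images of bounded sets are $\sigma(E,G)$-bounded, hence bounded. Let $y_k\in\mathcal D(R)$ and let $(\lambda_k(y_k-y))$ be bounded with $\lambda_k\to\infty$. Then all vectors $\min(\lambda_k,\lambda_l)R^t(y_k-y_l)$ lie in one closed disk $D\subset E$. So $(R^ty_k)$ converges in the Banach space $E_D$, and its limit shows that $y\in\mathcal D(R)$.

Part b) follows from (1). ∎

We can now remove the approximation hypotheses from Kruse's theorem.

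**3.4. Theorem.** *Let the generator be strong and consistent, and let $\mathcal{FV}(\Omega,E)\subset\mathcal{FV}(\Omega,E)_\kappa$. Then $S\colon\mathcal{FV}(\Omega)\varepsilon E\to\mathcal{FV}(\Omega,E)$ is an isomorphism if*

(i) *$E$ is quasi-complete, or*

(ii) *$E$ is sequentially complete and $\mathcal{FV}(\Omega)$ is separable, or*

(iii) *$E$ is locally complete and $\mathcal{FV}(\Omega)$ is infra-Schwartz.*

*The assumed inclusion is necessary. It holds automatically if the bounded subsets of $\mathcal{FV}(\Omega)$ are precompact, in particular for semi-Montel spaces and Schwartz spaces.*

*Proof.* Write $F:=\mathcal{FV}(\Omega)$, $X:=X_{\mathcal V}$ and $R:=R_f$ for $f\in\mathcal{FV}(\Omega,E)$. We have $X\subset\mathcal D(R)$. By Lemma 3.3 b) it suffices to show that $F'\subset\mathcal D(R)$, for then $S(R^t|_{F'})=f$. Fix $y\in F'$ and an absolutely convex equicontinuous set $B\subset X$ whose weak* closure contains $y$.

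(i) A net $(y_\iota)$ in $B$ converges weak* to $y$, hence uniformly on compact sets. By (1), $(R^ty_\iota)$ is a bounded Cauchy net. Its limit shows that $y\in\mathcal D(R)$.

(ii) Equicontinuous sets are now weak*-metrisable, so the net can be taken to be a sequence.

(iii) The weak* closure of $B$ is weakly compact in some Banach space $F'_{V^\circ}$. On it the weak topology of this space therefore agrees with the weak* topology. By Mazur's theorem, $y$ is a norm limit of a sequence in $B$. Now apply Lemma 3.3 a).

If $f=S(u)$, then $R(U^\circ)$ is equicontinuous on $F'_\kappa$, hence relatively compact. This proves necessity.

Finally, $R(U^\circ)$ is always bounded and $\sigma(F,X)$-compact. Since $F$ has a basis of $\sigma(F,X)$-closed zero neighbourhoods, $R(U^\circ)$ is complete. So it is compact if it is precompact. ∎

Fréchet–Montel spaces are separable, so this proves the third column of the table. By Proposition 3.2 a), the next theorem with $X=X_{\mathcal V}$ gives the exact conditions for every dom-space.

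**3.5. Theorem.** *Let $X\subset F'$ be a separating subspace.*

a) *All locally complete spaces are admissible for $(F,X)$ if and only if $F'_\kappa=F'_\tau$ and $X$ is locally dense.*

b) *Let $X$ be large. Then all quasi-complete spaces are admissible if and only if all Banach spaces are, and this holds if and only if every absolutely convex $\sigma(F,X)$-compact subset of $F$ is compact. For separable $F$ it is also equivalent that all sequentially complete spaces are admissible.*

*Proof.* a) Assume the two conditions and let $R:=A^t$. Lemma 3.3 a) gives $F'\subset\mathcal D(R)$. Thus $R$ is weak*-weakly continuous, so $R(U^\circ)$ is weakly compact and hence compact. Lemma 3.3 b) yields the extension.

Conversely, let $E$ be $X^{\rm lc}$ with the weak* topology, or the completion of $F'_\tau$. In both cases $E$ is locally complete, $E'=F$, and the inclusion $X\to E$ is weakly continuous. Its extension must be the inclusion of $F'$. The first choice gives $F'\subset X^{\rm lc}$ and the second gives $F'_\kappa=F'_\tau$.

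b) The sets $A^t(U^\circ)$ are absolutely convex and $\sigma(F,X)$-compact. If they are compact, parts (i) and (ii) of the preceding proof apply unchanged.

Conversely, let $K\neq\{0\}$ be absolutely convex and $\sigma(F,X)$-compact. Let $E$ be the Banach space associated with the seminorm $\sup_{g\in K}|y(g)|$ on $X$, and let $A\colon X\to E$ be the canonical map. By the bipolar theorem, $A^t$ maps the unit ball of $E'$ onto $K$. So $A$ is weakly continuous. If it extends to an element of $F\varepsilon E$, then the closed set $K$ is relatively compact. ∎

## 4. Extension from thin sets

We first note that counterexamples pass from closed subspaces to the whole space.

**4.1. Lemma.** *Let $H$ be a closed subspace of a Fréchet space $F$ and $X_0\subset H'$ a proper, locally closed subspace. Then $X:=\{y\in F'\mid y|_H\in X_0\}$ is proper and locally closed. If $X_0$ is separating or large, then so is $X$.*

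*Proof.* Restriction is weak*-continuous and surjective, and $H^\perp\subset X$. This gives everything except largeness.

Given $n$, choose $m\ge n$ and $C$ such that $p_n(h)\le C\sup\{|y(h)|\mid y\in X_0,\ |y|\le p_m\}$ for $h\in H$. Let $g\in F$ and $c>\sup_{y\in X\cap B_m}|y(g)|$. Since $H^\perp\subset X$, the Hahn–Banach theorem gives $h\in H$ with $p_m(g-h)\le c$. Every $y\in X_0$ with $|y|\le p_m$ extends to an element of $X\cap B_m$, so $|y(h)|\le2c$. Hence $p_n(g)\le(2C+1)c$. ∎

**4.2. Theorem.** *A Fréchet space $F$ is totally reflexive if and only if every separating subspace of $F'$ is locally dense.*

*Proof.* Let $F$ be infra-Schwartz and $X$ separating and locally closed. Each $B_n$ is weakly compact in some $F_m'$. So its closed convex subset $X\cap B_n$ is weakly compact, hence weak*-compact. By the Krein–Šmulian theorem $X$ is weak*-closed, and thus $X=F'$.

Now let $F$ fail to be infra-Schwartz. We may assume that no map $F_n\to F_1$ is weakly compact. We construct a proper, separating, locally closed subspace of $F'$.

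For each $n$ there is a $p_n$-bounded sequence in $F$ without a weakly convergent subsequence in $F_1$. Applying Lemma 4.1 to the closed span of these sequences, we may assume that $F$ is separable.

*Step 1: A dichotomy.* For $l\le n$ let $C_{l,n}$ be the image of $F_n''$ in $F_l''/F_l$ under restriction to $F_l'$. These spaces decrease in $n$, and $C_{1,n}\ne0$ by Gantmacher's theorem.

Suppose that for every $l$ some $C_{l,n}$ is finite-dimensional. Then $(C_{l,n})_n$ is eventually equal to a space $C_l$, the maps $C_{l+1}\to C_l$ are surjective, and $C_1\neq0$. So there are $\phi_l\in F_l''$ with
$$\phi_1\notin F_1,\qquad \phi_{l+1}|_{F_l'}-\phi_l\in F_l.$$
Adding elements of $F$ to $\phi_2,\phi_3,\dots$ in turn, we can arrange that the $l$-th difference has norm at most $2^{-l}$. Then $\phi:=\lim_l\phi_l$ exists pointwise on $F'$ and is bounded on each $B_n$. Moreover $\phi|_{F_1'}-\phi_1\in F_1$, so $\phi\notin F$. Hence $\ker\phi$ is the required subspace.

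In the remaining case we discard finitely many seminorms and assume that *all $C_{1,n}$ are infinite-dimensional.*

*Step 2: A biorthogonal system at all levels.* Let $\Xi\subset F_1'''$ be the annihilator of $F_1$. It acts on each $F_n''$ via restriction. The subspace $\Xi_n$ of those elements which vanish on $F_n''$ is closed and has infinite codimension. We claim that there are $\xi_j\in\Xi$ and $\phi_{n,j}\in F_n''$ with
$$\xi_i(\phi_{n,j})=\delta_{ij},\qquad i,j\in\mathbb N_0,\ n\in\mathbb N.$$

Suppose that $\xi_0,\dots,\xi_{s-1}$ are linearly independent modulo every $\Xi_n$ and that the $\phi_{n,j}$ with $n\le s$, $j<s$ have been chosen. Their common annihilator in $\Xi$ is closed and has finite codimension. By Baire's theorem it contains an element $\xi_s$ outside all the closed spaces $\Xi_n+\operatorname{span}\{\xi_0,\dots,\xi_{s-1}\}$. By linear independence we can then choose the missing $\phi_{n,j}$ with $n\le s+1$, $j\le s$ biorthogonal to $\xi_0,\dots,\xi_s$. This proves the claim.

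*Step 3: A weak\*-closed subspace with many singular functionals.* Let $(g_s)$ be dense in $F$, and let $\pi\colon\mathbb N\to\mathbb N_0$ take each value infinitely often. We choose $y_s\in F_1'$, $f_s\in F$ and finite sets $\emptyset=W_0\subset W_1\subset\dots\subset F$ such that

1. $\|y_s\|_1\le\|\xi_{\pi(s)}\|+1$ and $y_s=0$ on $W_{s-1}$;
2. $\phi_{n,j}(y_s)=\delta_{j,\pi(s)}$ for $n\le s$ and $j\le\max(s,\pi(s))$;
3. $f_s,g_s\in W_s$ and $y_r(f_s)=\delta_{rs}$ for $r\le s$;
4. $\|y\|_n\le2\max\{|y(g)|\mid g\in W_s,\ p_n(g)\le1\}$ for $n\le s$ and $y\in\operatorname{span}\{y_1,\dots,y_s\}$.

Helly's lemma, applied to $\xi_{\pi(s)}$, gives $y_s$ satisfying 1 and 2. This functional is non-zero and vanishes on $f_1,\dots,f_{s-1}$. So it is independent of $y_1,\dots,y_{s-1}$, and $f_s$ exists. Condition 4 is then achieved by enlarging $W_s$.

The system $(y_s,f_s)$ is biorthogonal. Conditions 1 and 3 imply that for each $j$
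$$y_s\to0\ \text{ weak* as } s\to\infty,\ \pi(s)=j.\tag{2}$$
We set
$$P_ty:=\sum_{s\le t}y(f_s)y_s,\qquad Z:=\{y\in F'\mid y=P_ty\text{ on }W_t\text{ for all }t\}.$$
Then $Z$ is weak*-closed and contains all $y_s$. For $y\in Z\cap F_n'$ and $t\ge n$, condition 4 gives $\|P_ty\|_n\le2\|y\|_n$. Since $g_r\in W_t$ for $t\ge r$, it follows that $P_ty\to y$ weak*. In particular, all elements of $Z$ vanish on $\ker p_1$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
$$\Lambda_j(y):=\lim_{t\to\mathcal U}\sum_{s\le t,\ \pi(s)=j}y(f_s),\qquad y\in Z.$$
By condition 2, the sum differs from $\phi_{n,j}(P_ty)$ only by fixed multiples of the $y(f_s)$ with $s<\max(n,j)$. So $\Lambda_j$ is well defined and has a finite norm $\|\Lambda_j\|_{(n)}$ on each $Z\cap F_n'$. Moreover, $\Lambda_j(y_s)=\delta_{j,\pi(s)}$.

*Step 4: A compact perturbation.* Set $N_0:=F$ and $N_n:=\ker p_n$. Countably many elements of $F_n'$ separate the points of $N_{n-1}/N_n$. Gram–Schmidt biorthogonalisation gives disjoint, possibly finite or empty, sets $I_n\subset\mathbb N$ and elements $z_j\in F_n'$, $h_j\in N_{n-1}$ for $j\in I_n$ such that

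- $z_i(h_j)=\delta_{ij}$ for $i,j\in I_n$;
- $\{z_j\mid j\in I_n\}$ separates the points of $N_{n-1}/N_n$.

All $z_j$ together separate the points of $F$. After rescaling we have
$$\|\Lambda_j\|_{(l)}\,\|z_j\|_n\le2^{-j-1},\qquad j\in I_n,\ l\le j.\tag{3}$$

Let $Z_n$ consist of those $y\in Z\cap F_n'$ with $\Lambda_0(y)=0$ and $\Lambda_j(y)=0$ for all $j\in\bigcup_{l>n}I_l$. These spaces increase, and $Z_n$ is closed in $F_n'$. By (3),
$$\Theta y:=\sum_{j\in\bigcup_l I_l}\Lambda_j(y)z_j$$
defines a compact operator $Z_n\to F_n'$ for every $n$. We claim that
$$X:=\bigcup_n(\operatorname{id}+\Theta)Z_n$$
has the required properties.

*$X$ is locally closed.* Let $x=y+\Theta y\in F_n'$ with $y\in Z_l$ and $l>n$. For $j\in I_l$ the vector $h_j$ is annihilated by $x$, by $y$ and by $F_{l-1}'$. Hence $\Lambda_j(y)=0$. It follows that $\Theta y\in F'_{l-1}$, and then $y\in Z_{l-1}$. By induction, $X\cap F_n'=(\operatorname{id}+\Theta)Z_n$. This space is closed in $F'_n$, being the range of a compact perturbation of an isometric embedding.

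*$X$ is separating.* If $\pi(s)=j\in I_n$, then $y_s+z_j\in X$. By (2), every $z_j$ lies in the weak* closure of $X$.

*$X$ is proper.* Let $\pi(s)=0$ and suppose that $y_s\in X$. Then $y_s=y+\Theta y$ with $y\in Z_1$. The element $w:=y-y_s$ of $Z\cap F_1'$ satisfies $w=-\sum_{j\in I_1}\Lambda_j(w)z_j$. By (3), $\|w\|_1\le\frac12\|w\|_1$, so $y=y_s$. This contradicts $\Lambda_0(y)=0$. ∎

We obtain the optimal form of [2, Proposition 7], on which the extension theorem [13, Theorem 5.2.20] is based.

**4.3. Theorem.** *For a Fréchet space $F$ the following are equivalent.*

a) *$F$ is a totally reflexive Montel space.*

b) *If $X\subset F'$ is separating, $E$ is locally complete and $G\subset E'$ determines boundedness, then every $\sigma(X,F)$-$\sigma(E,G)$-continuous linear map $A\colon X\to E$ extends to an element of $F\varepsilon E$.*

c) *$S(\mathcal F(\Omega)\varepsilon E)=\mathcal F(\Omega,E)_\sigma$ for every locally complete $E$ and every function space $\mathcal F(\Omega)\cong F$ with continuous point evaluations.*

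*Proof.* a)⇒b): Let $R\colon G\to F$ be the dual map of $A$. Theorem 4.2 and Lemma 3.3 a) show that $R^t$ is defined on $F'$ and bounded on bounded sets. It is continuous because $F'_\kappa=F'_b$ is bornological.

b)⇒c) follows from Proposition 3.2 b).

c)⇒a): By Proposition 3.2 and Theorem 3.5 a), every separating subspace is locally dense and $F'_\kappa=F'_\tau$. Theorem 4.2 shows that $F$ is totally reflexive. Its closed disks are then weakly compact, hence compact. ∎

## 5. Extension from thick sets

In a dom-space only large subspaces of the dual occur. Theorem 4.2 does not control largeness, so a different construction is needed.

**5.1. Theorem.** *For a Fréchet space $F$ consider the following statements.*

a) *$F$ is a totally reflexive Montel space.*

b) *Every locally complete space is admissible for every dom-space $\mathcal{FV}(\Omega)\cong F$.*

c) *$F$ is a Montel space.*

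*Then* a)⇒b)⇒c), *and neither implication can be reversed. If $F$ has an unconditional basis, then* a)⇔b).

*Proof.* The implication a)⇒b) is Theorem 3.4 (iii). By Proposition 3.2 and Theorem 3.5 a), statement b) means that $F'_\kappa=F'_\tau$ and that all large subspaces are locally dense.

Suppose that $\phi\in F''\setminus F$. By Grothendieck's completeness theorem there is a weak*-null net $(w_\iota)$ in some $B_l$ with $\inf_\iota|\phi(w_\iota)|>0$. The elements $y-\phi(y)w_\iota/\phi(w_\iota)$ lie in $\ker\phi$, converge weak* to $y$, and form an equicontinuous set as $y$ runs through $B_n$. So $\ker\phi$ is large, proper and locally closed. Hence b) implies reflexivity, and then c).

The remaining assertions follow from Proposition 5.2 and Example 6.1 below. ∎

**5.2. Proposition.** *Let $F$ be a Fréchet–Montel space with an unconditional basis $(e_j)$ which is not totally reflexive. Then $F'$ contains a proper, large, locally closed subspace.*

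*Proof.* We may assume that multiplying coordinates by scalars of modulus at most $1$ increases no $p_n$, and that no map $F_m\to F_1$ is weakly compact.

*Step 1: Block sequences.* For each $m$ there is a block sequence $(u_k)$ which is equivalent, for both $p_1$ and $p_m$, to the unit vector basis of $c_0$ or of $\ell^1$. We recall James' argument.

Take $g_k\in F$ with $p_m(g_k)\le1$ and no weakly convergent subsequence in $F_1$. Delete the coordinates with $p_1(e_j)=0$ and pass to a subsequence converging coordinatewise to some $(\xi_j)$. The partial sums of $\sum_j\xi_je_j$ satisfy $p_m\le1$.

If these sums are not $p_1$-Cauchy, they yield successive blocks $u_k$ with $p_1(u_k)\ge\delta>0$. Then
$$\delta\max_k|a_k|\le p_1\Bigl(\sum_k a_ku_k\Bigr)\le p_m\Bigl(\sum_k a_ku_k\Bigr)\le\max_k|a_k|.$$

Otherwise they converge to some $g\in F_1$. There are $y\in B_1$ and $\delta>0$ with $|y(g_k-g)|>2\delta$ for infinitely many $k$. Cutting off the heads and far tails of suitable $g_k$ gives successive blocks with $p_m(u_k)\le1$ and $|y(u_k)|>\delta$. By unconditionality, the same inequalities hold with $\sum_k|a_k|$ in place of $\max_k|a_k|$.

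One space $Y\in\{c_0,\ell^1\}$ occurs for infinitely many $m$, and hence for all $m$. By James' non-distortion theorem [7], for every equivalent norm on $Y$ there is a $Y$-normalised block sequence on whose span that norm lies between $\rho\|\cdot\|_Y$ and $2\rho\|\cdot\|_Y$ for some $\rho>0$. Apply this to $p_1,\dots,p_m$ in turn and rescale. We get block sequences $(u_{m,j})_j$ and numbers $\rho_n(m)>0$ with $\rho_1(m)=1$ and
$$\rho_n(m)\|a\|_Y\le p_n\Bigl(\sum_ja_ju_{m,j}\Bigr)\le2\rho_n(m)\|a\|_Y,\qquad n\le m,\tag{4}$$
for finitely supported $a$. We call $(u_{m,j})_j$ the $m$-th *row*. Passing to subsequences, we make all supports pairwise disjoint.

In a Montel space, a disjointly supported sequence with $p_n\ge1$ is unbounded. So after thinning each row there are levels $d(m)$ with
$$\sum_j p_{d(m)}(u_{m,j})^{-1}<\infty.\tag{5}$$
The same observation applies to every subsequence of $(u_{m,1}/\rho_n(m))_{m\ge n}$. By a diagonal argument we can select and renumber rows so that for each $n$ there is $n^+>n$ with
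$$\sum_{l\ge n^+}\frac{\rho_n(l)}{\rho_{n^+}(l)}<\infty.\tag{6}$$
Both (4) and (5) survive this renumbering.

*Step 2: The subspace.* By Lemma 4.1 we may replace $F$ by the closed span of all rows. Write these vectors as $(u_\alpha)_{\alpha\in I}$, where $I=\bigcup_iI_i$ and $I_i$ indexes the $i$-th row. We identify $y\in F'$ with the family $y(\alpha):=y(u_\alpha)$.

Restricting $y$ to a subset of $I$ does not increase $\|y\|_n$. The $\alpha$-th coordinate functional has norm $v_n(\alpha):=1/p_n(u_\alpha)$ in $F_n'$. Let $|\cdot|_*$ denote the norm of $Y'$, which is $\ell^1$ or $\ell^\infty$, on any countable index set. By (4), for $y$ supported in $I_i$,
$$\rho_n(i)\|y\|_n\le|y|_*\le2\rho_n(i)\|y\|_n,\qquad n\le i.\tag{7}$$

If $Y'=\ell^1$, let $L$ be summation and $\sigma_r$ the $r$-th unit sequence. If $Y'=\ell^\infty$, let $L$ be the limit along a free ultrafilter and $\sigma_r$ the characteristic function of $\{k\ge r\}$. In both cases $\|L\|=|\sigma_r|_*=L\sigma_r=1$.

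For $\alpha\in I_i$, $l\ge i$ and $k\in\mathbb N$ choose pairwise distinct indices $\beta(\alpha,l,k)\in I_l$, leaving some $\alpha_0\in I$ unused. Fix $\eta_\alpha>0$ with $\sum_\alpha\eta_\alpha\le1$. For $\alpha\in I_i$ put
$$c_i(\alpha):=2,\qquad c_{i+1}(\alpha):=\frac{2^{-i}}{\rho_i(i)},\qquad c_l(\alpha):=2^{-l}\eta_\alpha v_l(\alpha)\quad(l\ge i+2).$$

Let $\mathcal A$ be the space of families $a=(a_\alpha)_{\alpha\in I}$ of sequences $a_\alpha\in Y'$ such that
$$s_i(a):=\bigl|(|a_\alpha|_*)_{\alpha\in I_i}\bigr|_*<\infty$$
for all but finitely many $i$. Define $\Phi\colon\mathcal A\to\mathbb K^I$ by
$$(\Phi a)(\beta):=\begin{cases}La_\beta-c_l(\alpha)a_\alpha(k)&\text{if }\beta=\beta(\alpha,l,k),\\ La_\beta&\text{otherwise,}\end{cases}$$
and set $X:=\Phi(\mathcal A)\cap F'$.

*Step 3: $X$ is locally closed and proper.* Let $x=\Phi a\in F_n'$ and $s_i:=s_i(a)$. Let $t_l$ be the $|\cdot|_*$-norm of the restriction of $x$ to the used indices in $I_l$. By (7), $t_l\le2\rho_n(l)\|x\|_n$ for $l\ge n$.

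For $\beta=\beta(\alpha,l,k)$ we have $c_l(\alpha)|a_\alpha(k)|\le|x(\beta)|+|a_\beta|_*$. Taking norms over $k$, and in the first two cases also over $\alpha\in I_i$, gives
$$2s_i\le t_i+s_i,\qquad \frac{2^{-i}}{\rho_i(i)}\,s_i\le t_{i+1}+s_{i+1},\qquad c_l(\alpha)|a_\alpha|_*\le t_l+s_l.$$
The second inequality and downward induction show that $s_i<\infty$ for all $i\ge n$. So $s_i$ can be cancelled in the first inequality, and we obtain
$$s_l\le t_l\quad(l\ge n),\qquad |a_\alpha|_*\le\frac{2t_l}{c_l(\alpha)}\quad(\alpha\in I_i,\ l=\max(i,n)).\tag{8}$$

Suppose that $\Phi a^{(r)}\to x$ in $F_n'$. Applying (8) to differences, we see that each $a_\alpha^{(r)}$ converges in $Y'$ to some $a_\alpha$. Moreover $s_l(a)\le\liminf_rs_l(a^{(r)})<\infty$ for $l\ge n$. Thus $a\in\mathcal A$ and $x=\Phi a$. So $X$ is locally closed.

If the coordinate functional at $\alpha_0$ were equal to $\Phi a$, then all $t_l$ would vanish, and (8) would give $a=0$. This is impossible, so $X$ is proper.

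*Step 4: $X$ is large.* Fix $n$, and choose $N\ge n^+$ with $N\ge d(l)$ for all $l\le n^+$. Let $y\in B_n$ be finitely supported and set $a^{(r)}_\alpha:=y(\alpha)\sigma_r$. Then
$$\Phi a^{(r)}=y-\sum_lw_l^{(r)},$$
where $w_l^{(r)}$ has the value $c_l(\alpha)y(\alpha)\sigma_r(k)$ at $\beta(\alpha,l,k)$ and vanishes elsewhere.

For $l\le n^+$, (5) gives $\|w_l^{(r)}\|_N\to0$ as $r\to\infty$. For $l>n^+$ we split $w_l^{(r)}$ according to the row containing $\alpha$ and use (7).

- The part with $\alpha\in I_l$ has $|\cdot|_*\le4\rho_n(l)$. Hence its $\|\cdot\|_{n^+}$-norm is at most $4\rho_n(l)/\rho_{n^+}(l)$.
- The part with $\alpha\in I_{l-1}$ has $\|\cdot\|_1\le|\cdot|_*\le2^{2-l}\|y\|_{l-1}\le2^{2-l}$.
- The remaining part has $\|\cdot\|_1\le|\cdot|_*\le2^{-l}\sum_\alpha\eta_\alpha v_l(\alpha)|y(\alpha)|\le2^{-l}$.

By (6) there is a constant $C_n$, independent of $y$, such that $\Phi a^{(r)}\in X\cap C_nB_N$ for all large $r$. These elements converge to $y$ coordinatewise, hence weak*. The finitely supported elements of $B_n$ are weak*-dense in $B_n$. Therefore $B_n$ lies in the weak* closure of $X\cap C_nB_N$. ∎

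Without an unconditional basis there is a second reason why large subspaces can be locally dense.

**5.3. Proposition.** *Let $F$ be a reflexive Fréchet space such that all $F_n''/F_n$ are reflexive. Then every large subspace of $F'$ is locally dense.*

*Proof.* Let $X$ be large and locally closed. The Banach spaces $Q_n:=F_n'/(X\cap F_n')$ form an inductive sequence with injective linking maps.

Given $n$, choose $m\ge n$ and $C$ with $p_n(g)\le C\sup_{y\in X\cap B_m}|y(g)|$ for $g\in F$. For $\phi\in Q_m'\subset F_m''$ and $g\in F$ we get $p_n(g)\le C\|\phi-g\|_{F_m''}$. Hence
$$\|\phi|_{F_n'}\|_{F_n''}\le(1+C)\operatorname{dist}(\phi,F_m).$$
So $Q_m'\to Q_n'$ factors through a closed subspace of $F_m''/F_m$, and $Q_n\to Q_m$ is weakly compact.

By Komatsu [10], the inductive limit of a sequence of Banach spaces with injective, weakly compact linking maps is Hausdorff. If $X\neq F'$, there is therefore a non-zero functional on $F'$ which vanishes on $X$ and is bounded on all $B_n$. It belongs to $F$, since $F$ is reflexive and $F_b'$ is bornological. This is impossible because $X$ is separating. ∎

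## 6. Examples

We start with a variant of the Köthe–Grothendieck space. Let $Y$ be a Banach space with a normalised basis, regarded as a sequence space. Put $|z|_n:=2(\sum_jj^{2n}|z_j|^2)^{1/2}$, so that $\|z\|_Y\le|z|_n$. Let $F_Y$ be the Fréchet space of all sequences $x=(x_i)$ in $Y$ with
$$p_n(x)^2:=\sum_{i<n}i^{2n}|x_i|_n^2+\sum_{i\ge n}i^{2n}\|x_i\|_Y^2<\infty,\qquad n\in\mathbb N.$$

The rows $i\ge m>n$ contribute at most $m^{-1}p_{n+1}(x)$ to $p_n(x)$. The projection of a bounded set onto a single row is precompact for every $|\cdot|_n$. Hence $F_Y$ is a Montel space. On the $m$-th row, $p_1$ and $p_m$ are both multiples of $\|\cdot\|_Y$. So $F_Y$ is not a Schwartz space, and it is totally reflexive if and only if $Y$ is reflexive.

**6.1. Example.**

a) *$F_{\ell^2}$ satisfies Theorem 4.3 and Theorem 5.1 b), but it is not a Schwartz space.*

b) *There are a Fréchet–Montel dom-space isomorphic to $F_{c_0}$, a space $E$ with ccp, and a strong, consistent generator for which $S$ is not surjective.*

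c) *If $J$ is James' space [6], then $F_J$ satisfies Theorem 5.1 b) but is not totally reflexive.*

*Proof.* Part a) follows from the remarks above.

b) The space $F:=F_{c_0}$ has an unconditional basis. Let $X$ be given by Proposition 5.2, and let $E$ be $X$ with the topology of $F_b'$. Then $E'=F$. The identity $X\to E$ has no extension in $F\varepsilon E$, since this would have to be the identity of $F'$. By Proposition 3.2 it remains to show that $E$ has ccp.

A compact set $K\subset E$ is a weak*-compact subset of some $cB_n$. Its closed absolutely convex hull in $F_b'$ is compact and consists of weak* integrals $\int_Ky\,\mathrm d\mu(y)$ with Radon measures $\mu$. The space $F_n'$ is separable and its balls are weak*-closed, so the inclusion $K\to F_n'$ is Borel measurable. The integrals are therefore Bochner integrals with values in the closed subspace $X\cap F_n'$. Thus the hull lies in $E$.

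c) Since $\dim J''/J=1$, the local Banach spaces of $F_J$ satisfy $F_n''/F_n\cong\ell^2$. Apply Proposition 5.3 and Theorem 3.5 a). ∎

The other two entries in the last column of the table are elementary.

**6.2. Example.**

a) Let $\Gamma$ be uncountable and let $F$ be the Montel space $\bigoplus_\Gamma\mathbb K$. The countably supported families form a proper large subspace $X$ of $F'=\mathbb K^\Gamma$, and $X$ is sequentially complete for the product topology. The identity of $X$ does not extend to $F'$. By Proposition 3.2, sequential completeness does not suffice for Montel dom-spaces.

b) This observation is known, cf. [12, Theorem 2.14]. If $E$ is not locally complete, there are a closed disk $D$ and a divergent series $\sum_kf(k)$ with $f(k)\in2^{-k}D$. Then $f$ belongs to the space $s(\mathbb N,E)$ of rapidly decreasing sequences. It is not in the range of $S$, because $\sum_k\delta_k$ converges in $s(\mathbb N)'_\kappa$.

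We close with an application in the non-metrisable case. Let $\Omega\subset\mathbb R^d$ be open and $(M_p)$ a sequence of positive numbers. Following [13, Example 3.1.9 f)], the Roumieu space $\mathcal E^{\{M_p\}}(\Omega,E)$ consists of the smooth functions for which
$$\sup_{x\in K,\ \beta\in\mathbb N_0^d}\frac{q(\partial^\beta f(x))}{h_1\cdots h_{|\beta|}M_{|\beta|}}<\infty$$
for all compact $K\subset\Omega$, all $0<h_k\nearrow\infty$ and all continuous seminorms $q$ on $E$.

**6.3. Example.** *$\mathcal E^{\{M_p\}}(\Omega,E)\cong\mathcal E^{\{M_p\}}(\Omega)\varepsilon E$ for every positive sequence $(M_p)$ and every locally complete $E$.*

*Proof.* The generator, given by the partial derivatives, is strong. The inclusion $\iota$ into the barrelled space $\mathcal C^\infty(\Omega)$ is continuous. Applying [13, Proposition 3.1.11 c)] to $u\circ\iota^t$ shows that $S(u)$ is smooth with $\partial^\beta S(u)(x)=u(\delta_x\circ\partial^\beta)$. So the generator is consistent.

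Given $K$ and $(h_k)$, consider the unit ball of the scalar seminorm belonging to a compact neighbourhood of $K$ and to $(h_k/2)$. On this ball, derivatives of order greater than $N$ contribute at most $2^{-N}$ to the original seminorm. The remaining derivatives form precompact subsets of $\mathcal C(K)$ by the Arzelà–Ascoli theorem. Hence $\mathcal E^{\{M_p\}}(\Omega)$ is a Schwartz space, and Theorem 3.4 (iii) applies. ∎

The corresponding results in [11, Theorem 3.10] and [13, Example 3.2.11] require at least sequential completeness of $E$, as well as conditions on $(M_p)$.
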